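\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{condition}[definition]{Condition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Splitting off the center of a complete object}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of J.~R.~A.~Gray's theorem that a proto-complete
object is the product of its center and a strong-complete object. A
retraction onto the center of $X$ is read off from the inverse of one
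automorphism of $X\times X$. In regular, and in particular exact, pointed
protomodular categories the proof needs only Gray's hypotheses. Without
regularity we show by example that those hypotheses are insufficient, and
the same proof establishes the theorem under a condition which is necessary
as well as sufficient.
\end{abstract}

\section{Introduction}

By a theorem of R.~Baer \cite{Baer}, a group is a retract of every group
containing it as a normal subgroup exactly when its center is trivial and
all of its automorphisms are inner. J.~R.~A.~Gray \cite{Gray} derived this
from a decomposition theorem for pointed protomodular categories. His
hypothesis on an object $X$ (Condition 4.15 of \cite{Gray}; we refer
throughout to the arXiv version) is:
\begin{enumerate}
\item[(G)] $X$ has a center $z:Z\to X$, both $z$ and
$\pair zz:Z\to X\times X$ have cokernels, and $\pair zz$ is a normal
monomorphism.
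\end{enumerate}
Theorem 4.16 of \cite{Gray} asserts that if $X$ satisfies (G) and is
proto-complete, complete or complete${}^*$, then $X\cong Z\times X/Z$,
where $Z$ is abelian and has the same completeness property as $X$, and
$X/Z$ is strong-complete.

The purpose of this paper is to simplify the proof of that theorem. Gray's
proof, the only one known to us, starts from the cokernel $q$ of $\pair zz$
and constructs a section of $X\to X/Z$. The factors are then identified by
means of a description of the centers of products and several results
comparing the notions of completeness (Lemmas 3.1 and 4.3, Corollary 3.4,
and Propositions 3.3, 4.5, 4.7 and 4.12 of \cite{Gray}). We keep his
morphism $q$, but split $z$ instead. If $r$ is a retraction of $q\pair01$,
then $\sigma=\pair{\pi_1}{rq}$ is an automorphism of $X\times X$, and
$\pi_2\sigma^{-1}\pair10$ is a projection of $X$ onto its center. Once $q$
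is given, the whole theorem follows from the split short five lemma, with
no use of colimits, of centers of products, or of the calculus of commuting
morphisms (Theorem \ref{theorem:main}). The two closing paragraphs of that
proof, which treat the factors, are direct forms of arguments from
\cite{Gray}.

The statement needs one correction, which does not affect the exact
categories in terms of which it is announced in the abstract of
\cite{Gray}. The proof there takes for granted that $q\pair01$ is the
kernel of the split epimorphism induced by $\pi_1$. We record the part of
this that is needed as Condition \ref{condition:main}, and show that:
\begin{enumerate}[(i)]
\item it follows from (G) in a regular category
(Proposition \ref{proposition:regular}), and from the mere existence of the
center in an exact one (Corollary \ref{corollary:exact});
\item it holds whenever the conclusion of the theorem does
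(Remark \ref{remark:necessary});
\item it cannot be left out: in a suitable non-regular pointed protomodular
category the quaternion group is complete${}^*$ and satisfies (G), although
it is indecomposable (Proposition \ref{proposition:example}).
\end{enumerate}
Thus Theorem 4.16 of \cite{Gray}, read literally for all pointed
protomodular categories, is false, and our proof covers every case in which
it is true.

\section{Preliminaries}

In this section we fix terminology and state the standard facts that we
use; a general reference is the book of F.~Borceux and D.~Bourn \cite{BB}.

Throughout, $\C$ is a pointed category with finite limits which is
protomodular \cite{Bourn91}. This means that the split short five lemma
holds: a morphism of split extensions which is invertible on kernels and on
quotients is invertible. Product projections are written $\pi_1,\pi_2$, and
$\pair fg$ is the morphism into a product with components $f$ and $g$. We
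will use protomodularity in the following well-known forms.

\begin{lemma}\label{lemma:five}\
\begin{enumerate}[(i)]
\item Let $\alpha:A\to Y$, $\alpha':A'\to Y$ and $v:A\to A'$ satisfy
$\alpha'v=\alpha$. Suppose that $\kappa$ is a kernel of $\alpha$ and
$v\kappa$ is a kernel of $\alpha'$. If $\alpha$ is a split epimorphism,
then $v$ is an isomorphism.
\item The morphisms $\pair10:A\to A\times B$ and $\pair01:B\to A\times B$
are jointly epimorphic.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), if $\beta$ is a section of $\alpha$, then $v\beta$ is a section of
$\alpha'$ and $(1,v,1)$ is a morphism of split extensions. For (ii), let
$e$ be the equalizer of two morphisms agreeing on $\pair10$ and $\pair01$.
The factorizations of $\pair10$ and $\pair01$ through $e$ are a section and
a kernel of $\pi_1e$, so $e$ is an isomorphism by (i).
\end{proof}

When $\C$ is regular, the short five lemma says that (i) remains true if
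$\alpha$ and $\alpha'$ are only assumed to be regular epimorphisms
(\cite{Bourn91}; see also Section 4.1 of \cite{BB}).

A morphism $f:A\to X$ is \emph{central} if there is a morphism
$\varphi:A\times X\to X$, called its \emph{cooperator}, with
$\varphi\pair10=f$ and $\varphi\pair01=1_X$. A \emph{center} of $X$ is a
central morphism $z:Z\to X$ through which each central morphism into $X$
factors uniquely; it is a monomorphism. An object is \emph{abelian} if its
identity morphism is central, in which case the cooperator is the addition
of an internal abelian group \cite{BB}.

A monomorphism $m:S\to Y$ is \emph{protosplit} \cite{BJK} if it is a kernel
of a split epimorphism, and \emph{normal} if it is a kernel. It is
\emph{Bourn-normal} \cite{Bourn00} if $m\times m$ factors through an
equivalence relation $(R,r_1,r_2)$ on $Y$ in such a way that
$\pi_1:S\times S\to S$ is the pullback of $r_1$ along $m$. Each of these
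three classes is contained in the next, and each contains $m\times1_T$
whenever it contains $m$. Indeed, if $m$ is a kernel of $f$, then
$m\times1_T$ is a kernel of $f\pi_1$, which splits if $f$ does; in the
Bourn-normal case one takes the relation $R\times(T\times T)$.

\begin{definition}[\cite{Gray}]
An object $X$ is \emph{proto-complete}, \emph{complete} or
\emph{complete${}^*$} if each protosplit, normal or Bourn-normal
monomorphism out of $X$, respectively, has a retraction. It is
\emph{strong-complete} if each protosplit monomorphism out of $X$ has
exactly one retraction.
\end{definition}

\section{The center as a direct factor}

In this section we prove the decomposition theorem and recover Baer's
theorem from it. For an object $X$ of $\C$ we consider:

\begin{condition}\label{condition:main}
The object $X$ has a center $z:Z\to X$, and there is a morphism
$q:X\times X\to Q$ such that $q\pair zz=0$ and $q\pair01$ is a protosplit
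monomorphism.
\end{condition}

For a group $X$ one can take $Q$ to be the semidirect product for the
conjugation action of $X/Z$ on $X$. More generally:

\begin{proposition}\label{proposition:regular}
If $\C$ is regular, then \textnormal{(G)} implies Condition
\ref{condition:main}.
\end{proposition}
\begin{proof}
Let $q$ and $c$ be the cokernels of $\pair zz$ and $z$. They induce
morphisms $p$ and $s$ as in
\[
\xymatrix{
X\times X\ar@<0.5ex>[r]^-{\pi_1}\ar[d]_{q} &
X\ar@<0.5ex>[l]^-{\pair11}\ar[d]^{c}\\
Q\ar@<0.5ex>[r]^-{p} & X/Z\ar@<0.5ex>[l]^-{s}
}
\]
with $pq=c\pi_1$ and $sc=q\pair11$, and hence $ps=1$. Being normal,
$\pair zz$ is the kernel of $q$. If $cx=0$, then $q\pair xx=scx=0$, so $x$
factors through $z$; thus $z$ is the kernel of $c$. Let $P$ be the pullback
of $c$ and $p$. The projection $P\to Q$ is a regular epimorphism with
kernel $\pair z0$, and $\pair{\pi_1}{q}:X\times X\to P$ carries $\pair zz$
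to $\pair z0$. By the short five lemma it is an isomorphism. So $\pi_1$ is
the pullback of $p$ along $c$, and $q\pair01$ is the kernel of the split
epimorphism $p$.
\end{proof}

\begin{theorem}\label{theorem:main}
Let $X$ be a proto-complete (respectively complete, complete${}^*$) object
of a pointed protomodular category $\C$. Suppose that $\C$ is regular and
$X$ satisfies \textnormal{(G)} or, more generally, that $X$ satisfies
Condition \ref{condition:main}. Then $X/Z$ exists, and there is an
isomorphism $X\cong Z\times X/Z$ under which $z$ becomes $\pair10$. The
object $Z$ is abelian and proto-complete (respectively complete,
complete${}^*$), and $X/Z$ is strong-complete.
\end{theorem}
\begin{proof}
In each case $X$ is proto-complete, so $q\pair01$ has a retraction $r$. The
endomorphism $\sigma=\pair{\pi_1}{rq}$ of $X\times X$ satisfies
\[
\pi_1\sigma=\pi_1,\qquad \sigma\pair01=\pair01,\qquad
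\sigma\pair zz=\pair z0 .
\]
By the first two equations and Lemma \ref{lemma:five}(i) it is invertible.
By the last two, $\chi=\pi_2\sigma^{-1}$ satisfies
\[
\chi\pair01=1_X,\qquad \chi\pair z0=z .
\]
Thus $\chi\pair10$ is central, and so equals $zg$ for some $g:X\to Z$. Then
$zgz=z$, that is, $gz=1_Z$.

Let $b:B\to X$ be the kernel of $g$, and put
$\gamma=\chi(z\times b):Z\times B\to X$. We have $\gamma\pair10=z$ and
$\gamma\pair01=b$. Hence $g\gamma=\pi_1$ by Lemma \ref{lemma:five}(ii), and
$\gamma$ is an isomorphism by Lemma \ref{lemma:five}(i). Moreover $Z$ is
abelian, since $g\chi(z\times z)$ is a cooperator for $1_Z$. From now on we
take $X=Z\times B$ and $z=\pair10$. By Lemma \ref{lemma:five}(ii) the
cokernel of $z$ is $\pi_2$, so $B=X/Z$.

Let $S$ be either of the two factors and $T$ the other. If $m:S\to Y$ is
protosplit (respectively normal, Bourn-normal), then so is $m\times1_T$,
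which therefore has a retraction $\rho$. Then $\pi_1\rho\pair10$ is a
retraction of $m$. So both factors have the completeness property assumed
of $X$, and in particular $B$ is proto-complete.

Finally, let $m:B\to A$ be the kernel of a split epimorphism
$\alpha:A\to Y$, and let $t$ and $t'$ be retractions of $m$. By Lemma
\ref{lemma:five}(i), $\pair{\alpha}{t}$ is an isomorphism, so we may take
$A=Y\times B$, $m=\pair01$ and $t=\pi_2$. Put $h=t'\pair10$. The morphism
$\pair0h:Y\to Z\times B$ is central, with cooperator given on generalized
elements by $(y,(w,x))\mapsto(w,t'(y,x))$. It therefore factors through
$z=\pair10$, which forces $h=0$. By Lemma \ref{lemma:five}(ii),
$t'=\pi_2=t$.
\end{proof}

\begin{remark}\label{remark:necessary}
Condition \ref{condition:main} is necessary for the conclusion. If
$X=Z\times B$ with $Z$ abelian and $z=\pair10$, define $q:X\times X\to X$
by $q((w,x),(w',x'))=(w'-w,x')$. Then $q\pair zz=0$, and $q\pair01=1_X$ is
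the kernel of the split epimorphism $X\to0$.
\end{remark}

\begin{corollary}\label{corollary:exact}
If $\C$ is Barr-exact, then every object with a center satisfies
\textnormal{(G)}. Hence Theorem \ref{theorem:main} applies to every
proto-complete, complete or complete${}^*$ object which has a center.
\end{corollary}
\begin{proof}
If $\varphi$ is the cooperator of $z$, then
$\pair{\varphi(1\times\pi_1)}{\varphi(1\times\pi_2)}$ is a cooperator for
$\pair zz$. So it is enough to recall why a central monomorphism
$m:S\to Y$, with cooperator $\mu$ say, is normal and has a cokernel
(compare Proposition 4.14 of \cite{Gray}). In a pointed protomodular
category morphisms with zero kernel are monomorphisms, reflexive relations
are equivalence relations, and regular epimorphisms are the cokernels of
their kernels (Section 3.1 of \cite{BB}). Therefore
$\pair{\mu}{\pi_2}:S\times Y\to Y\times Y$ is an equivalence relation. By
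exactness it is the kernel pair of a regular epimorphism, which has kernel
$\mu\pair10=m$ and so is the cokernel of $m$.
\end{proof}

As in \cite{Gray}, the harder half of Baer's theorem reduces to the abelian
case.

\begin{corollary}[\cite{Baer}]
A complete object $X$ of the category of groups has trivial center, and all
of its automorphisms are inner.
\end{corollary}
\begin{proof}
By Corollary \ref{corollary:exact} the center $Z$ is complete. It is thus a
retract of $Z\rtimes\mathbb{Z}/2\mathbb{Z}$, where the action is by
negation, and this gives $2Z=0$. It is also a retract of a divisible
abelian group, so $Z=2Z=0$. If $\theta$ is an automorphism of $X$, then a
retraction $X\rtimes_\theta\mathbb{Z}\to X$ sends the generator of
$\mathbb{Z}$ to an element inducing $\theta$ by conjugation.
\end{proof}

\section{A complete object whose center does not split}

In this section, which is not needed for the proofs above, we show that (G)
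cannot replace Condition \ref{condition:main} in the absence of regularity.
We use groups with additional partial operations. Such essentially
algebraic structures (see \cite{AR}) are a familiar source of non-regular
categories.

Let $X$ be the quaternion group of order $8$, and let $Z=\{1,\varepsilon\}$
be its center. Every non-trivial subgroup of $X$ contains $\varepsilon$, so
$X$ is not a product of two non-trivial groups. Consider the finitely
generated groups containing $X$ as a subgroup but not as a retract, and let
$\HH$ be a set of representatives for them up to isomorphisms fixing $X$
pointwise. Let $\tau=(1\,2)(3\,4)$ in the simple group $A_5$.

An object of the category $\D$ is a group $G$ together with a choice, for
each $H$ in $\HH$ and each homomorphism $h:H\to G$, of a homomorphism
\[
h^\sharp:A_5\to G\qquad\text{with}\qquad h^\sharp(\tau)=h(\varepsilon).
\]
A morphism is a homomorphism $f$ such that $(fh)^\sharp=fh^\sharp$ for all
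$h$. Since $A_5$ is simple, $h^\sharp$ is trivial if $h(\varepsilon)=1$ and
is injective otherwise.

\begin{lemma}\label{lemma:D}\
\begin{enumerate}[(i)]
\item Each subgroup $S$ of $X\times X$ is an object of $\D$ in exactly one
way, and every homomorphism between $S$ and an object of $\D$, in either
direction, is a morphism.
\item The category $\D$ is pointed and protomodular, and has all small
limits, which are computed as for groups.
\item Every morphism of $\D$ with finite codomain has a cokernel.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $H$ in $\HH$, a homomorphism $H\to X$ must send $\varepsilon$ to
$1$. Otherwise it would restrict to an automorphism of $X$, making $X$ a
retract of $H$. Hence every $h:H\to S$ sends $\varepsilon$ to $1$. As all
homomorphisms $A_5\to S$ are trivial, we can and must take $h^\sharp$ to be
trivial. For a homomorphism $f$ to or from $S$, both $(fh)^\sharp$ and
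$fh^\sharp$ are then trivial.

(ii) Let $L$, with projections $p_i$, be the limit of the underlying groups
of a diagram in $\D$. For $h:H\to L$ the homomorphisms $(p_ih)^\sharp$ form
a cone. This defines $h^\sharp$ and makes $L$ the limit in $\D$. The
trivial group is a zero object by (i). The inverse of a bijective morphism
is a morphism, so the split short five lemma is inherited from groups.

(iii) For $f:S\to Y$ with $Y$ finite, let $F(G)$ be the set of morphisms
$u:Y\to G$ with $uf=0$. The functor $F$ preserves limits. By Freyd's
representability theorem (Section V.6 of \cite{MacLane}), it is
representable provided there is a set of objects such that each element of
each $F(G)$ is the image of an element of $F(G')$ for some $G'$ in that
set. Fix an infinite cardinal $\lambda\geq|\HH|$. Given $u$ in $F(G)$, put
$G_0=u(Y)$, and let $G_{n+1}$ be generated by $G_n$ and the images of the
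$h^\sharp$ for which $h$ takes values in $G_n$. Since the members of $\HH$
are finitely generated, $G'=\bigcup_nG_n$ has at most $\lambda$ elements
and is a subobject of $G$ in $\D$. As $u$ factors through $G'$,
representatives of the objects with at most $\lambda$ elements form the
required set.
\end{proof}

\begin{proposition}\label{proposition:example}
In $\D$ the object $X$ is complete${}^*$, hence also complete and
proto-complete, and satisfies \textnormal{(G)}. Its center is not a direct
factor.
\end{proposition}
\begin{proof}
By Lemma \ref{lemma:D}(ii), a Bourn-normal monomorphism $X\to G$ in $\D$
identifies $X$ with a normal subgroup of $G$. Suppose that $X$ fails to be
a retract of some finitely generated subgroup of $G$ containing it. Then
the inclusion of $X$ extends to some $h:H\to G$ with $H$ in $\HH$, and
$h^\sharp(\tau)=\varepsilon$. The preimage of $X$ under $h^\sharp$ is a
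normal subgroup of $A_5$ containing $\tau$. So $h^\sharp$ embeds $A_5$ in
$X$, which is absurd. Consequently, for each finitely generated subgroup
$K$ with $X\leq K\leq G$, the maps $G\to X$ which restrict to a homomorphic
retraction $K\to X$ form a non-empty closed subset of the compact space
$X^G$. These sets have the finite intersection property, since the
subgroups $K$ form a directed family. A common element is a homomorphic
retraction $G\to X$, and it is a morphism by Lemma \ref{lemma:D}(i). Thus
$X$ is complete${}^*$.

By Lemma \ref{lemma:D}(i) and (ii), a morphism into $X$ is central in $\D$
exactly when it is central as a homomorphism of groups. So the center of
$X$ in $\D$ is the inclusion $z:Z\to X$, and $Z$ is not a direct factor.
The cokernels of $z$ and $\pair zz$ exist by Lemma \ref{lemma:D}(iii).

It remains to show that $\pair zz$ is a kernel. Let $A_\infty$ be the group
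of even permutations of $\mathbb{N}$ with finite support. An involution in
$A_\infty$ is a product of $2n$ disjoint transpositions for some $n\geq 1$,
and so is the image of $\tau$ under a diagonal action of $A_5$ on $n$
disjoint five-element sets. We can therefore choose a homomorphism
$h^\sharp$ for each $h:H\to A_\infty$, making $A_\infty$ an object of $\D$.
Like every finite group, $(X\times X)/\{(1,1),(\varepsilon,\varepsilon)\}$
embeds in $A_\infty$. The resulting homomorphism $X\times X\to A_\infty$ is
a morphism by Lemma \ref{lemma:D}(i), and its kernel is $\pair zz$.
\end{proof}

\begin{remark}
By Theorem \ref{theorem:main} the category $\D$ is not regular, and for the
cokernel $q$ of $\pair zz$ in $\D$ the morphism $q\pair01$ is not
protosplit. So the induced split extension with kernel $X$, which appears
in the first diagram of the proof of Theorem 4.16 of \cite{Gray}, does not
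exist in this example.
\end{remark}

\end{document}
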